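\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exceptional sets for length without decoupling]{Exceptional sets for length under restricted projections in $\mathbb{R}^3$, without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the following theorem of Harris. If a measure on $\mathbb{R}^3$ satisfies an $\alpha$-dimensional ball condition with $\alpha>1$, then its projections onto the lines spanned by a nondegenerate $C^2$ curve are absolutely continuous, except in a set of directions of Hausdorff dimension at most $\frac{3-\alpha}{2}$. The proof uses no decoupling, wave packets or induction on scales. It rests on $L^2$ orthogonality and an algebraic identity of Cushman, Demeter and Wu, and it gives $L^p$ densities for every $p<5/4$.
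\end{abstract}

\maketitle

\section{Introduction}

Fix a compact interval $I$ and a $C^2$ curve $\gamma: I \to S^2$ such that $\det(\gamma,\gamma',\gamma'') \neq 0$ at every point. The line spanned by $\gamma(\theta)$ will be identified with $\mathbb{R}$, so that the orthogonal projection onto it is
\[ \rho_{\theta}(x) = \langle x, \gamma(\theta) \rangle. \]
The purpose of this note is to give an elementary proof of the next theorem, which is due to Harris \cite[Theorem~1.1]{harris}. The notation is collected in Subsection~\ref{notation}.

\begin{theorem} \label{main}
For every $\alpha \in (1,3]$ and every compactly supported Borel measure $\mu$ on $\mathbb{R}^3$ with $c_{\alpha}(\mu)<\infty$,
\[ \dim \left\{ \theta \in I : \rho_{\theta\sharp}\mu \not\ll \mathcal{H}^1 \right\} \leq \frac{3-\alpha}{2}. \]
\end{theorem}

The restriction $\alpha \leq 3$ loses nothing, since otherwise $\mu=0$. Theorem~\ref{main} will be deduced from a quantitative statement.

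\begin{theorem} \label{Lp}
Let $\alpha \in (1,3]$, $\beta > \frac{3-\alpha}{2}$ and $1<p<5/4$. Let $\mu$ and $\lambda$ be Borel measures on the unit ball of $\mathbb{R}^3$ and on $I$ respectively, with $c_{\alpha}(\mu)$ and $c_{\beta}(\lambda)$ finite. Then
\[ \int_I \lVert \rho_{\theta\sharp}\mu \rVert_p^p \, d\lambda(\theta) \leq C \, c_{\alpha}(\mu)^{p-1} \mu(\mathbb{R}^3) \, c_{\beta}(\lambda)^{3p-3} \lambda(I)^{4-3p}, \]
where $C$ depends only on $\alpha$, $\beta$, $p$ and $\gamma$.
\end{theorem}

At $p=6/5$ the last two factors equal $c_{\beta}(\lambda)^{p/2}\lambda(I)^{(2-p)/2}$. Thus Theorem~\ref{Lp} contains \cite[Theorem~1.2]{harris}, where this inequality was proved for an exponent $p$ close to $1$ and depending on $\alpha$, $\beta$ and $\gamma$. For sets, the consequence is the following.

\begin{corollary} \label{sets}
Every Borel or analytic set $A \subseteq \mathbb{R}^3$ with $\dim A>1$ satisfies
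\[ \dim\left\{ \theta \in I : \mathcal{H}^1(\rho_{\theta}(A)) = 0 \right\} \leq \frac{3-\dim A}{2}. \]
\end{corollary}

F\"assler and Orponen \cite{FO} conjectured that $\dim \rho_{\theta}(A) = \min\{1,\dim A\}$ for almost every $\theta$. This was proved for a circle by K\"aenm\"aki, Orponen and Venieri \cite{KOV}, and in general by Pramanik, Yang and Zahl \cite{PYZ} and by Gan, Guth and Maldague \cite{GGM}. The last of these papers obtains the bound in Corollary~\ref{sets} for the smaller set of $\theta$ with $\dim \rho_{\theta}(A)<1$, using the wave envelope estimate of Guth, Wang and Zhang \cite{GWZ}.

For length, Harris first obtained the bound $(4-\dim A)/3$ in \cite{harris24}. His proof of Theorem~\ref{main} splits $\mu$ into good and bad parts, moves between two wave packet decompositions, and combines a bootstrapping argument with the refined decoupling theorem of \cite{GGGHMW}. More is known when $\lambda$ is Lebesgue measure. In that case Green, Harris and Ou \cite{GHO} reach exponents $p$ arbitrarily close to $3/2$. Jeon and Oh \cite{JO} prove the almost everywhere statement for smooth curves in all dimensions. They avoid refined decoupling, but still use decoupling, wave packets and the good--bad splitting.

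\subsection{Notes on the method}

By duality, it is enough to bound an average $F=\int f_{\theta}\, d\lambda(\theta)$ of bounded functions, where $f_\theta$ has frequencies of size about $R$ on the ray through $\gamma(\theta)$. Such a reduction is standard; compare Wolff's deduction of the positive measure of unions of circles from local smoothing \cite{wolff}. Passing from $\mu$ to Lebesgue measure costs $R^{3-\alpha}$, so a gain of about $R^{-2\beta}$ is needed. This is supplied by Lemma~\ref{fifth}, which takes the place that fractal small cap decoupling has in \cite{GGM}.

Two ideas are taken from the recent proof by Cushman, Demeter and Wu \cite{CDW} of the square function estimate for the cone. The first is that a linear relation between four ordered vectors on the cone has alternating signs. Consequently, for well separated $\theta_1<\theta_2<\theta_3<\theta_4$, the products $f_{\theta_1}\overline{f_{\theta_2}f_{\theta_3}}f_{\theta_4}$ and $f_{\theta_1}f_{\theta_2}\overline{f_{\theta_3}f_{\theta_4}}$ integrate to zero. The second is the identity \eqref{area} below, which involves only these two products. Both ideas are proved here in the form required.

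The square function estimate itself is not used; together with the obvious $L^1$ and $L^{\infty}$ bounds on the squared square function, it would gain only $R^{-3\beta/2}$. Instead, the directions are not grouped into caps at all, and the quadruples which fail to be well separated are estimated directly (Lemma~\ref{quartic}). This gives $R^{-2\beta}\log R$ in one step, and is the main new point. The other new point is the way that $\lvert F \rvert$ is recovered from \eqref{area}. In \cite{CDW} this is done with a truncated Hilbert transform. Here $I$ is cut in two, and the position of the cut is averaged.

Apart from basic Fourier analysis, the only result quoted is Frostman's lemma.

\subsection{Notation} \label{notation}

Hausdorff dimension is written $\dim$, and $\mathcal{H}^1$ is Lebesgue measure on $\mathbb{R}$. For a Borel measure $\mu$, put $c_{\alpha}(\mu)=\sup_{x,\, r>0} r^{-\alpha}\mu(B(x,r))$ and $\rho_{\theta\sharp}\mu(E)=\mu(\rho_{\theta}^{-1}(E))$. The symbol $\ll$ stands for absolute continuity. The $L^p$ norm of a measure is the $L^p$ norm of its density, or $\infty$ if it has no density. The Fourier transform is $\widehat{g}(\xi)=\int g(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$. The constants $C$, and those implicit in $\lesssim$ and $\sim$, are positive and depend only on $\alpha$, $\beta$, $p$ and $\gamma$.

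\section{Proof of Theorem~\ref{main} and Corollary~\ref{sets} from Theorem~\ref{Lp}}

Frostman's lemma states that if $A \subseteq \mathbb{R}^n$ is Borel or analytic and $0<s<\dim A$, then there is a nonzero Borel measure $\mu$, supported on a compact subset of $A$, with $c_s(\mu)<\infty$ (see \cite[Chapter~8]{mattila}).

\begin{proof}[Proof of Theorem~\ref{main}]
After a dilation, $\mu$ is supported in the unit ball. The function
\[ \theta \mapsto \lVert \rho_{\theta\sharp}\mu \rVert_{6/5} = \sup\left\{ \left\lvert \int \phi \circ \rho_{\theta} \, d\mu \right\rvert : \phi \in C_c(\mathbb{R}), \ \lVert \phi \rVert_6 \leq 1 \right\} \]
is lower semicontinuous. Hence the set $E$ on which it is infinite is Borel, and $E$ contains every $\theta$ with $\rho_{\theta\sharp}\mu \not\ll \mathcal{H}^1$. If $\frac{3-\alpha}{2}<\beta<\dim E$, then $E$ supports a nonzero measure $\lambda$ with $c_{\beta}(\lambda)<\infty$, contrary to Theorem~\ref{Lp}.
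\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
For $1<\alpha<\dim A$, take $\mu$ on $A$ from Frostman's lemma. Then $\rho_{\theta\sharp}\mu \not\ll \mathcal{H}^1$ whenever $\mathcal{H}^1(\rho_{\theta}(A))=0$. Apply Theorem~\ref{main} and let $\alpha \to \dim A$.
\end{proof}

\section{Ordered quartic integrals} \label{ordered}

For $s<t<u$ in $I$, column operations give
\begin{align*}
\gamma(s)\times\gamma(t) &= (t-s)\, \gamma(s)\times\gamma[s,t], \\
\det(\gamma(s),\gamma(t),\gamma(u)) &= (t-s)(u-s)(u-t) \det(\gamma(s),\gamma[s,t],\gamma[s,t,u]),
\end{align*}
where square brackets denote divided differences. Since $\gamma$ is $C^2$, these divided differences are uniformly close to $\gamma'(s)$ and $\gamma''(s)/2$ when the points are close together. It suffices to prove Theorem~\ref{Lp} on each of finitely many subintervals covering $I$. So from now on it is assumed that $I$ has length at most $1$ and that, for a fixed sign $\sigma \in \{-1,1\}$ and all $s<t<u$ in $I$,
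\begin{equation} \label{curve}
\begin{aligned}
\lvert \gamma(s)\times\gamma(t) \rvert &\sim t-s, \\
\sigma \det(\gamma(s),\gamma(t),\gamma(u)) &\sim (t-s)(u-s)(u-t).
\end{aligned}
\end{equation}

Let $\beta>0$, and let $\lambda$ be a Borel measure on $I$ with $c_{\beta}(\lambda)\leq 1$. In particular $\lambda$ has no atoms and $\lambda(I)\lesssim 1$. Let $R \geq 2$. Let $\{g_{\theta}\}_{\theta\in I}$ be continuous functions in $L^2(\mathbb{R})$, with $g_{\theta}(y)$ jointly Borel in $(\theta,y)$, such that
\begin{equation} \label{hyp}
\lvert g_{\theta} \rvert \leq 1, \qquad \operatorname{supp} \widehat{g_{\theta}} \subseteq [R/2,2R], \qquad \mathcal{E} := \int \lVert g_{\theta} \rVert_2^2 \, d\lambda(\theta) < \infty.
\end{equation}
For $x \in \mathbb{R}^3$ and an interval $U \subseteq I$, define
\[ f_{\theta}(x) = g_{\theta}(\rho_{\theta}(x)), \qquad F_U(x) = \int_U f_{\theta}(x) \, d\lambda(\theta). \]
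Fix a Schwartz function $w \geq 0$ on $\mathbb{R}^3$ such that $w \geq 1$ on the unit ball and $\widehat{w}$ is supported in the unit ball.

By Fourier inversion, a product of functions $f_{\theta}$ and $\overline{f_{\theta}}$ is an absolutely convergent superposition of exponentials $e^{2\pi i\langle x,\xi\rangle}$. Here $\xi$ is a sum with one term $\tau\gamma(\theta)$ for each factor $f_{\theta}$, and one term $-\tau\gamma(\theta)$ for each factor $\overline{f_{\theta}}$, where the numbers $\tau$ range independently over $[R/2,2R]$. Call these $\xi$ the \emph{frequencies} of the product. If they all satisfy $\lvert \xi \rvert>1$, then the integral of the product against $w$ is zero.

\begin{lemma} \label{quadratic}
For every interval $U \subseteq I$,
\[ \int \lvert F_U \rvert^2 w \, dx \lesssim R^{-\beta} \int_U \lVert g_{\theta} \rVert_2^2 \, d\lambda(\theta). \]
\end{lemma}

\begin{proof}
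The frequencies of $f_s\overline{f_t}$ satisfy $\lvert \xi \rvert \geq \lvert \xi\times\gamma(t) \rvert \gtrsim R\lvert s-t \rvert$, by \eqref{curve}. Hence $\int f_s\overline{f_t}w=0$ unless $\lvert s-t \rvert \leq C/R$. The integrals of $w$ over planes are uniformly bounded, so in any case $\lvert \int f_s\overline{f_t}w \rvert \lesssim \lVert g_s \rVert_2^2+\lVert g_t \rVert_2^2$. Integrate over $(s,t) \in U^2$, and use that an interval of length $2C/R$ has $\lambda$-measure $\lesssim R^{-\beta}$.
\end{proof}

Write $f_k$ for $f_{\theta_k}$. For intervals $U,V \subseteq I$, let $\Delta(U,V)$ be the set of quadruples $\theta_1<\theta_2<\theta_3<\theta_4$ with $\theta_1,\theta_2\in U$ and $\theta_3,\theta_4\in V$. Define two functions on $\mathbb{R}^3$ by
\[ P_{U,V} = \int_{\Delta(U,V)} f_1\overline{f_2}\,\overline{f_3}f_4 \, d\lambda^4, \qquad Q_{U,V} = \int_{\Delta(U,V)} f_1f_2\overline{f_3}\,\overline{f_4} \, d\lambda^4. \]

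\begin{lemma} \label{quartic}
For all intervals $U,V \subseteq I$,
\[ \left\lvert \int P_{U,V}\, w \, dx \right\rvert + \left\lvert \int Q_{U,V}\, w \, dx \right\rvert \lesssim R^{-2\beta} (\log R)\, \mathcal{E}. \]
\end{lemma}

\begin{proof}
Fix $\theta_1<\theta_2<\theta_3<\theta_4$, and let $n$ be the unit vector in the direction of $\sigma\gamma(\theta_2)\times\gamma(\theta_4)$. Then $n$ is orthogonal to $\gamma(\theta_2)$ and $\gamma(\theta_4)$, and by \eqref{curve},
\[ \langle n,\gamma(\theta_1) \rangle \sim (\theta_2-\theta_1)(\theta_4-\theta_1), \qquad -\langle n,\gamma(\theta_3) \rangle \sim (\theta_3-\theta_2)(\theta_4-\theta_3). \]
Both $f_1\overline{f_2}\,\overline{f_3}f_4$ and $f_1f_2\overline{f_3}\,\overline{f_4}$ contain the factor $f_1\overline{f_3}$, so all of their frequencies satisfy
\[ \lvert \xi \rvert \geq \langle n,\xi \rangle \gtrsim R(\theta_3-\theta_2)\left[ (\theta_2-\theta_1)+(\theta_4-\theta_3) \right]. \]
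Write $s=\theta_2$ and $t=\theta_3$. It follows that both products integrate to zero against $w$ unless
\[ \theta_1 \in U' := U\cap[s-r,s) \quad \text{and} \quad \theta_4 \in V' := V\cap(t,t+r], \qquad r := \frac{C}{R(t-s)}. \]
Integrating first in $\theta_1$ and $\theta_4$ therefore gives
\[ \int P_{U,V}\, w \, dx = \iint_{\{(s,t) \in U\times V \,:\, s<t\}} \int F_{U'} \overline{f_s}\,\overline{f_t} F_{V'} \, w \, dx \, d\lambda(s)\, d\lambda(t). \]
The same formula holds for $Q_{U,V}$, with $F_{U'} f_s\overline{f_t}\,\overline{F_{V'}}$ as the product. Both products have modulus at most $\lvert F_{U'} \rvert^2+\lvert F_{V'} \rvert^2$. Apply Lemma~\ref{quadratic} to these two terms, and interchange the names of $s$ and $t$ in the second. This bounds the left side of the lemma by a constant times
\[ R^{-\beta} \int \lVert g_{\theta} \rVert_2^2 \; \lambda^2\big( \{ (s,t) : \lvert \theta-s \rvert \lvert s-t \rvert \leq C/R \} \big) \, d\lambda(\theta). \]
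For fixed $\theta$, the pairs with $\lvert \theta-s \rvert \leq 1/R$ have $\lambda^2$-measure $\lesssim R^{-\beta}$. For each dyadic $d \in [1/R,1]$, the pairs in this set with $d/2<\lvert \theta-s \rvert \leq d$ have $\lambda^2$-measure $\lesssim d^{\beta}(Rd)^{-\beta}=R^{-\beta}$. There are $\lesssim \log R$ values of $d$, and the lemma follows.
\end{proof}

The last lemma of this section is purely algebraic. The identity \eqref{area} in its proof is the continuous form of the one in \cite[Section~2]{CDW}.

\begin{lemma} \label{algebra}
If the interval $U$ lies to the left of the interval $V$, then at every point of $\mathbb{R}^3$,
\[ \lvert F_U \rvert^2 \lvert F_V \rvert^2 \leq 4 \re\left( P_{U,V}+P_{U,U}-Q_{U,U}+P_{V,V}-Q_{V,V} \right). \]
\end{lemma}

\begin{proof}
Since $\lambda$ has no atoms, tuples with a repeated entry can be ignored. Let
\[ A_U = \iint_{\{(s,t) \in U^2 \,:\, s<t\}} f_s\overline{f_t} \, d\lambda(s)\, d\lambda(t), \]
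and define $A_V$ in the same way. Then $\lvert F_U \rvert^2=2\re A_U$, $\lvert F_V \rvert^2=2\re A_V$ and $A_U\overline{A_V}=P_{U,V}$. Hence
\begin{align*}
\tfrac14 \lvert F_U \rvert^2\lvert F_V \rvert^2 &= \re P_{U,V} - \im A_U \im A_V \\
&\leq \re P_{U,V} + \tfrac12(\im A_U)^2+\tfrac12(\im A_V)^2.
\end{align*}
It remains to check that, for any interval $U$,
\begin{equation} \label{area}
(\im A_U)^2 = 2\re(P_{U,U}-Q_{U,U}).
\end{equation}
Put $a_{jk}=\im(f_j\overline{f_k})$. Expanding the square and sorting the four variables gives
\[ (\im A_U)^2 = 2\int_{\Delta(U,U)} (a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23}) \, d\lambda^4. \]
By the formula $2\im z\im z'=\re(z\overline{z'}-zz')$,
\begin{align*}
2a_{12}a_{34} &= \re\left( f_1\overline{f_2}\,\overline{f_3}f_4 - f_1\overline{f_2}f_3\overline{f_4} \right), \\
2a_{13}a_{24} &= \re\left( f_1\overline{f_2}\,\overline{f_3}f_4 - f_1f_2\overline{f_3}\,\overline{f_4} \right), \\
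2a_{14}a_{23} &= \re\left( f_1\overline{f_2}f_3\overline{f_4} - f_1f_2\overline{f_3}\,\overline{f_4} \right).
\end{align*}
The alternating product $f_1\overline{f_2}f_3\overline{f_4}$ cancels in the sum, which proves \eqref{area}.
\end{proof}

\section{Proof of the main estimate}

The assumptions and notation of Section~\ref{ordered} remain in force.

\begin{lemma} \label{fifth}
Let $0<\alpha\leq 3$, and let $\mu$ be a Borel measure on the unit ball with $c_{\alpha}(\mu)\leq 1$. Then
\[ \int \lvert F_I \rvert^5 \, d\mu \lesssim R^{3-\alpha-2\beta}(\log R)\, \lambda(I)\, \mathcal{E}. \]
\end{lemma}

\begin{proof}
For $\theta\in I$, let $U(\theta)=I\cap(-\infty,\theta]$ and $V(\theta)=I\setminus U(\theta)$. Fix $x$. As $\theta$ increases, $z(\theta)=F_{U(\theta)}(x)$ moves continuously from $0$ to $Z=F_I(x)$. So there is an interval $[\theta',\theta'']$ on which $\lvert z \rvert$ passes from $\lvert Z \rvert/3$ to $2\lvert Z \rvert/3$ while staying between these values. On this interval, both $\lvert z \rvert$ and $\lvert Z-z \rvert$ are at least $\lvert Z \rvert/3$. Moreover, since $\lvert f_{\theta} \rvert\leq 1$,
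\[ \lambda([\theta',\theta'']) \geq \lvert z(\theta'')-z(\theta') \rvert \geq \lvert Z \rvert/3. \]
This proves the pointwise inequality
\[ \lvert F_I \rvert^5 \leq 3^5 \int_I \lvert F_{U(\theta)} \rvert^2 \lvert F_{V(\theta)} \rvert^2 \, d\lambda(\theta). \]
Integrating it against $w$, and applying Lemma~\ref{algebra} and then Lemma~\ref{quartic}, gives
\begin{equation} \label{lebesgue}
\int \lvert F_I \rvert^5 w \, dx \lesssim R^{-2\beta}(\log R)\, \lambda(I)\, \mathcal{E}.
\end{equation}

To pass to $\mu$, fix a Schwartz function $\phi$ with $\widehat{\phi}=1$ on $B(0,3)$, and let $\phi_R(x)=R^3\phi(Rx)$. The Fourier transform of $wF_I$ is supported in $B(0,3R)$. Thus $wF_I=(wF_I)\ast\phi_R$, and $\lvert wF_I \rvert^5\lesssim\lvert wF_I \rvert^5\ast\lvert \phi_R \rvert$ by H\"older's inequality. For every $x' \in \mathbb{R}^3$,
\[ \int \lvert \phi_R(x-x') \rvert \, d\mu(x) \lesssim R^3\sum_{k\geq 0}2^{-4k}\mu(B(x',2^k/R)) \lesssim R^{3-\alpha}. \]
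Therefore
\[ \int \lvert F_I \rvert^5 \, d\mu \leq \int \lvert wF_I \rvert^5 \, d\mu \lesssim R^{3-\alpha}\int \lvert wF_I \rvert^5 \, dx. \]
Since $w^5\lesssim w$, the lemma follows from \eqref{lebesgue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lp}]
By homogeneity, assume that $c_{\alpha}(\mu)=c_{\beta}(\lambda)=1$. Write $m=\mu(\mathbb{R}^3)$ and $\ell=\lambda(I)$, so that $m,\ell\lesssim 1$. Let $\nu=\lambda\times\mathcal{H}^1$ on $I\times\mathbb{R}$, and let $\epsilon=(\alpha+2\beta-3)/5>0$.

Choose a Schwartz function $\psi$ on $\mathbb{R}$ such that $\widehat{\psi}$ is real, is supported in $[1/2,2]$, and satisfies $\sum_{j\geq 1}\widehat{\psi}(2^{-j}\tau)=1$ for $\tau\geq 2$. Put
\[ \psi_R(y)=R\psi(Ry), \qquad h_R(\theta,y) = (\psi_R\ast\rho_{\theta\sharp}\mu)(y). \]
Define a Schwartz function $\varphi$ by $\widehat{\varphi}(\tau)=1-\sum_{j\geq 1}\widehat{\psi}(2^{-j}\lvert \tau \rvert)$. For each $\theta$, in the sense of distributions,
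\begin{equation} \label{LP}
\rho_{\theta\sharp}\mu = \varphi\ast\rho_{\theta\sharp}\mu + 2\sum_{j\geq 1}\re h_{2^j}(\theta,\cdot).
\end{equation}

Fix $R\geq 2$ and $\kappa>0$, and let $E=\{\lvert h_R \rvert>\kappa\}\subseteq I\times\mathbb{R}$. Since $\lVert h_R(\theta,\cdot) \rVert_1\lesssim m$, each section of $E$ has finite length, and
\begin{equation} \label{weak1}
\nu(E) \lesssim m\ell\kappa^{-1}.
\end{equation}
For a second bound, let $b_{\theta}(y)$ equal $h_R(\theta,y)/\lvert h_R(\theta,y) \rvert$ on $E$ and zero elsewhere, and let $g_{\theta}=\lVert \psi \rVert_1^{-1}\, b_{\theta}\ast\psi_R$. By Young's inequality, \eqref{hyp} holds with $\mathcal{E}\leq\nu(E)$. Since $\overline{\psi(y)}=\psi(-y)$, Fubini's theorem gives
\[ \kappa\nu(E) \leq \int b_{\theta}(y)\overline{h_R(\theta,y)} \, d\nu(\theta,y) = \lVert \psi \rVert_1\int F_I \, d\mu. \]
By H\"older's inequality and Lemma~\ref{fifth}, the right side is $\lesssim m^{4/5}(R^{-4\epsilon}\ell\nu(E))^{1/5}$. Rearranging,
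\begin{equation} \label{weak2}
\nu(E) \lesssim m\ell\kappa^{-1}(\kappa_0/\kappa)^{1/4}, \qquad \text{where } \kappa_0=R^{-4\epsilon}\ell^{-3}.
\end{equation}
As $1<p<5/4$, the bounds \eqref{weak1} and \eqref{weak2} imply that
\begin{align*}
\int \lvert h_R \rvert^p \, d\nu &\lesssim m\ell\int_0^{\infty}\kappa^{p-2}\min\left\{ 1,(\kappa_0/\kappa)^{1/4} \right\} d\kappa \\
&\lesssim m\ell\kappa_0^{p-1} = m\ell^{4-3p}R^{-4\epsilon(p-1)}.
\end{align*}
The low frequency term in \eqref{LP} satisfies
\[ \int \lVert \varphi\ast\rho_{\theta\sharp}\mu \rVert_p^p \, d\lambda(\theta) \lesssim m^p\ell \lesssim m\ell^{4-3p}. \]
Hence the $L^p(\nu)$ norms of the terms in \eqref{LP} have sum $\lesssim(m\ell^{4-3p})^{1/p}$. By Minkowski's inequality, the series converges absolutely in $L^p(\mathbb{R})$ for $\lambda$-almost every $\theta$. For such $\theta$ its sum is the density of $\rho_{\theta\sharp}\mu$, and
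\[ \int_I \lVert \rho_{\theta\sharp}\mu \rVert_p^p \, d\lambda(\theta) \lesssim m\ell^{4-3p}. \qedhere \]
\end{proof}

\end{document}
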